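\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{^{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}^{\varepsilon}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}^{\varepsilon}}
\newcommand{\tf}{\mathfrak{t}_{\lambda}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of spectral convergence\\ in a domain with very corrugated boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\e$ be a bounded domain $\Omega\subset\R^n$ with small heavy or light rooms joined to a flat part of its boundary by thin passages, one per period $\eps$. G.~Cardone and A.~Khrabustovskyi found the limit, as $\eps\to0$, of the spectrum of the weighted Neumann Laplacian in $\Omega\e$. We give a short self-contained proof of their theorem. It rests on one identity, which expresses the value of a solution in a room through its value at the foot of the passage. This eliminates the rooms before the limit is taken, and handles all four regimes of the theorem at once.
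\end{abstract}

\section{Introduction}

The Neumann spectrum of a domain can react strongly to a very small change of the domain. In the example of \textit{R.~Courant and D.~Hilbert} \cite[Ch.~VI, \S2.6]{CH}, one tiny room joined to a square by a thin passage creates an eigenvalue close to zero. \textit{J.M.~Arrieta, J.K.~Hale and Q.~Han} \cite{AHH} treated any finite number of rooms, and \textit{E.~Sanchez-Palencia} \cite[Ch.~XII]{SP} allowed the number to grow.

\textit{G.~Cardone and A.~Khrabustovskyi} \cite{CK} placed the rooms $\eps$-periodically along a flat part $\Gamma$ of $\partial\Omega$ and gave them their own mass density. Two numbers govern the limit. The first, $q\in[0,\infty]$, is the limiting ratio of the conductance of a passage to the mass of a room. The second, $r\in[0,\infty)$, is the limiting mass of the rooms per unit area of $\Gamma$. Their theorem says that the spectrum converges to the set consisting of $q$ (if finite) and of the eigenvalues $\lambda\ne q$ of the problem
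\begin{equation}\label{formal}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad
\partial_\nu u=\lambda r\theta u\ \text{ on }\Gamma,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega\setminus\Gamma,
\end{equation}
where $\nu$ is the outer normal and
\begin{equation}\label{theta}
\theta=\frac{q}{q-\lambda}\ \text{ if }q<\infty,\qquad \theta=1\ \text{ if }q=\infty .
\end{equation}

\textit{Our purpose} is to prove this theorem more simply, under the same hypotheses. Test the equation with the function that equals $1$ in one room, is linear in its passage, and vanishes elsewhere. The result is, up to a small error,
\[
(q-\lambda)\times(\text{value in the room})=q\times(\text{value at the foot of the passage}).
\]
For $\lambda\ne q$ the solution in the rooms is therefore $\theta$ times its trace on $\Gamma$, in the \emph{strong} sense. A second test, with a fixed smooth function, gives \eqref{formal}. The same identity shows that the point $q$ attracts eigenvalues.

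Several parts of the proof in \cite{CK} are then not needed: the min-max analysis of eigenfunctions whose limit in $\Omega$ vanishes, the test functions corrected by cut-offs in every cell, the separate argument for $q=\infty$, and the study of Robin eigenvalue curves. No result of \cite{CK} is used.

Section~\ref{sec:set} contains the setting and the theorem, and Section~\ref{sec:proof} contains the proof. We close the introduction with some comments on the literature.

\smallskip\noindent\textbf{1.} The model, the limit operators and the theorem are those of \cite{CK}. From that paper we also keep the use of weak compactness and the idea of proving property (B) below by contradiction, through the resolvent. Our Lemma~\ref{lem:est} is a variant of \cite[Lemmas 3.1 and 3.3]{CK} with a shorter proof. The functions $\chi_i$ below appear in \cite[Theorem 2.2]{CK} as trial functions for an upper bound on eigenvalues.

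\smallskip\noindent\textbf{2.} The method of \cite{CK} was carried over to waveguides in \cite{CK16,CK17}. Finitely many resonators were treated in \cite{Sch} by approximate eigenfunctions, and in \cite{CK22}, with convergence rates, by abstract results on operators in varying Hilbert spaces.

\smallskip\noindent\textbf{3.} Balancing the flux through a passage against the mass of its room is the classical theory of the Helmholtz resonator. It was used to homogenize the Helmholtz equation at a fixed frequency in \cite{LS,DLS}. The principle that, away from resonance, the microscopic part of an eigenfunction is determined by the macroscopic part is familiar from \textit{V.V.~Zhikov}'s work on high-contrast media \cite{Zh}. Our contribution is to organize the whole proof around these ideas.

\section{Setting of the problem and main result}\label{sec:set}

Write $x=(x',x_n)\in\R^{n-1}\times\R$, $n\ge2$. Let $\Omega\subset\{x_n<0\}$ be a bounded Lipschitz domain. Let $\Gamma$ be the interior of $\partial\Omega\cap\{x_n=0\}$ relative to $\partial\Omega$, and assume $\Gamma\neq\varnothing$.\footnote{In \cite{CK}, $\Gamma$ denotes the whole intersection, and formula (3.2) there takes for granted that the period cells exhaust it in measure. In that case the two sets differ by a null set and give the same operators.}
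Fix bounded Lipschitz domains $B\subset(-\frac12,\frac12)^{n-1}\times(0,\infty)$ and $D\subset\R^{n-1}$ such that, for some $R\in(0,\frac12)$,
\[
0\in D\subset\{|x'|<R\},\qquad \{|x'|<R\}\times\{0\}\subset\partial B .
\]
The positive numbers $b,d,h,\varrho$ depend on $\eps$; we omit this from the notation for them and for the sets below. As $\eps\to0$ we require
\begin{equation}\label{ass}
d\le b\le\eps,\qquad h\to0,\qquad \eps^{n-1}\DD\to0,\qquad\text{where }
\DD=\begin{cases}|\ln d|,&n=2,\\ d^{2-n},&n>2.\end{cases}
\end{equation}
Put $x^i=(\eps i,0)$ and
$\I=\{i\in\mathbb Z^{n-1}:\ x^i\in\Gamma,\ \dist(x^i,\partial\Omega\setminus\Gamma)\ge\eps\sqrt n/2\}$.
For $i\in\I$ the passage and the room are
\[
T_i=(\eps i+dD)\times[0,h],\qquad B_i=(\eps i,h)+bB .
\]
Set $\TT=\bigcup_iT_i$, $\BB=\bigcup_iB_i$ and $\Omega\e=\Omega\cup\TT\cup\BB$.

Let $\mathcal H\e$ be $L_2(\Omega\e)$ with the weight equal to $\varrho$ in $\BB$ and to $1$ elsewhere. Denote its scalar product and norm by $(\cdot,\cdot)_\eps$ and $\|\cdot\|_\eps$. Let $\A\e$ be the self-adjoint operator in $\mathcal H\e$ generated by the form $\int_{\Omega\e}|\nabla u|^2\dd x$ on $H^1(\Omega\e)$. Its spectrum is discrete and contains $0$. With $m=\varrho b^n|B|$, the mass of one room, we assume that
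\begin{equation}\label{qr}
q\e:=\frac{d^{n-1}|D|}{hm}\to q\in[0,\infty],\qquad
r\e:=\frac{m}{\eps^{n-1}}\to r\in[0,\infty).
\end{equation}

There are four limit operators.
\begin{itemize}
\item If $q<\infty$ and $r>0$, then $\A_{qr}$ acts in $L_2(\Omega)\oplus L_2(\Gamma,r\dd s)$ and is generated by the form
\[
\int_\Omega|\nabla u_1|^2\dd x+qr\int_\Gamma|u_1-u_2|^2\dd s,\qquad (u_1,u_2)\in H^1(\Omega)\oplus L_2(\Gamma).
\]
\item If $q=\infty$ and $r>0$, then $\A_r$ acts in the same space and is generated by the form $\int_\Omega|\nabla u|^2\dd x$ on the pairs $(u,u|_\Gamma)$, $u\in H^1(\Omega)$.
\item If $q=\infty$ and $r=0$, then $\A$ is the nonnegative Neumann Laplacian in $L_2(\Omega)$.
\item If $q<\infty$ and $r=0$, then $\A_q=\A\oplus qI$ in $L_2(\Omega)\oplus L_2(\Gamma)$.
\end{itemize}
In each case $\sigma_0$ denotes the spectrum of the corresponding operator. For real $\lambda\ne q$ and $\theta$ as in \eqref{theta}, problem \eqref{formal} has the Hermitian form
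\[
\tf[u,v]=\int_\Omega\nabla u\cdot\nabla\bar v\dd x-\lambda\int_\Omega u\bar v\dd x-\lambda r\theta\int_\Gamma u\bar v\dd s,\qquad u,v\in H^1(\Omega).
\]
The next lemma, proved in Subsection~\ref{ss:lim}, describes $\sigma_0$ in all four cases.

\begin{lemma}\label{lem:lim}
If $q<\infty$, then $q\in\sigma_0$. A real number $\lambda\ne q$ lies in $\sigma_0$ if and only if $\tf[w,\cdot]=0$ for some nonzero $w\in H^1(\Omega)$.
\end{lemma}

The Hausdorff distance $\dist_H(X,Y)$ between compact sets is the infimum of those $\delta>0$ for which each set lies in the $\delta$-neighbourhood of the other.

\begin{theorem}[{\cite[Theorem 2.1]{CK}}]\label{thm}
Under \eqref{ass} and \eqref{qr}, $\sigma(\A\e)$ converges to $\sigma_0$ in the Hausdorff sense, that is:
\begin{itemize}
\item[\rm(A)] if $\lambda\e\in\sigma(\A\e)$ and $\lambda\e\to\lambda\in\R$ along a sequence $\eps\to0$, then $\lambda\in\sigma_0$;
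\item[\rm(B)] if $\lambda\in\sigma_0$, then $\dist(\lambda,\sigma(\A\e))\to0$ as $\eps\to0$.
\end{itemize}
Consequently $\dist_H(\sigma(\A\e)\cap l,\sigma_0\cap l)\to0$ for every compact interval $l$ such that no nonzero endpoint of $l$ is an isolated point of $\sigma_0\cap l$.
\end{theorem}

\begin{remark}
Properties (A) and (B) are exactly what is proved in \cite{CK}. There they are declared equivalent to convergence on \emph{every} compact interval. That wording needs a proviso on the endpoints, because eigenvalues may approach an endpoint from outside.

Here is an example. Take $n=2$, $b=h=\eps$, $d=\eps^3$, and let $q_0>0$ be smaller than the first positive eigenvalue of $\A$. The constant density $\varrho_k=|D|/((q_0+1/k)|B|)$ gives $q=q_0+1/k$ and $r=0$. By (A), $\sigma(\A\e)$ then misses $[q_0/2,q_0]$ for $\eps\le\eps_k$, and we may assume $\eps_k\downarrow0$. Now use the density $\varrho_k$ for $\eps_{k+1}<\eps\le\eps_k$. This family has $q=q_0$ and $r=0$, but on $l=[0,q_0]$ the Hausdorff distance is at least $q_0/2$ for all $\eps\le\eps_1$.
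\end{remark}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}

Constants $C$ do not depend on $\eps$ or $i$, and $\eps$ is small. We use the following standard facts about a bounded Lipschitz domain $G$ (see \cite{Ne}). There is a bounded extension operator $H^1(G)\to H^1(\R^n)$ whose values are supported in a fixed ball. Restrictions of functions from $C_c^\infty(\R^n)$ are dense in $H^1(G)$. The embedding $H^1(G)\to L_2(G)$ and the trace map $H^1(G)\to L_2(\partial G)$ are compact. Finally, $\|w\|_{H^1(G)}\le C\|\nabla w\|_{L_2(G)}$ if $w$ has mean zero.

Let $Y=(-\frac12,\frac12)^{n-1}\times(-\frac12,0)$ and $Y_i=x^i+\eps Y$, and let $\Gamma_i$ be the open upper face of $Y_i$. Consider an open ball centred on $\Gamma$ that misses $\partial\Omega\setminus\Gamma$. Its lower half is connected, meets $\Omega$ and misses $\partial\Omega$. So this half lies in $\Omega$, and its flat face lies in $\Gamma$. It follows that $Y_i\subset\Omega$ and $\Gamma_i\subset\Gamma$ for $i\in\I$, and that each point of $\Gamma$ lies in some $\overline{\Gamma_i}$, $i\in\I$, once $\eps$ is small. Since $\I$ has at most $\eps^{1-n}|\Gamma|$ elements, we get
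\begin{equation}\label{geom}
\Big|\Gamma\setminus\bigcup_i\Gamma_i\Big|\to0,\qquad
|\TT\cup\BB|\le C(h+\eps),\qquad \varrho|\BB|\le C .
\end{equation}

Write $(u,v)_\BB=\varrho\int_\BB u\bar v\dd x$, with the norm $\|\cdot\|_\BB$. We identify a family of numbers $\varphi=(\varphi_i)_{i\in\I}$ with the \emph{step function} equal to $\varphi_i$ on $\Gamma_i\cup B_i$ and to $0$ on the rest of $\Gamma$. For step functions,
\begin{equation}\label{step}
(\varphi,\psi)_\BB=m\sum_i\varphi_i\overline{\psi_i}=r\e(\varphi,\psi)_{L_2(\Gamma)} .
\end{equation}
For $u\in H^1(\Omega\e)$, let $\check u_i$ and $\hat u_i$ be the mean values of $u$ over the bottom and the top face of $T_i$. They define step functions $\check u$ and $\hat u$.

\begin{lemma}\label{lem:est}
For $u\in H^1(\Omega\e)$ and $i\in\I$,
\begin{align}
\|u-\check u_i\|^2_{L_2(\Gamma_i)}&\le C\eps^{n-1}\DD\|\nabla u\|^2_{L_2(Y_i)},\label{e1}\\
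\varrho\|u-\hat u_i\|^2_{L_2(B_i)}&\le Cm\DD\|\nabla u\|^2_{L_2(B_i)},\label{e2}\\
\|u\|^2_{L_2(T_i)}&\le 2h\|u\|^2_{L_2(\Gamma_i)}+2h^2\|\nabla u\|^2_{L_2(T_i)}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{e3}, square $u(x',x_n)=u(x',0)+\int_0^{x_n}\partial_nu(x',\tau)\dd\tau$ and integrate over $T_i$.

For the other two estimates, let $0<t\le1$, and let $M_tw$ be the mean of $w$ over $tD\times\{0\}$. If $w$ is smooth and supported in $\{|x|<L\}$, we average it over the sections of a cone:
\[
g(\tau)=\frac1{|D|}\int_Dw\big((t+\tau)y,\tau\big)\dd y,\qquad
|g'(\tau)|^2\le C(t+\tau)^{1-n}\int_{\R^{n-1}}|\nabla w(x',\tau)|^2\dd x' .
\]
Since $g(0)=M_tw$ and $g(L)=0$, the Cauchy--Schwarz inequality gives
\[
|M_tw|^2\le C\|\nabla w\|^2_{L_2(\R^n)}\int_0^L(t+\tau)^{1-n}\dd\tau .
\]
Let $G=Y$ or $G=B$. By extension and density, $|M_tw|^2\le C\big(1+\int_t^1\tau^{1-n}\dd\tau\big)\|w\|^2_{H^1(G)}$ for all $w\in H^1(G)$. The function $w-M_tw$ is unchanged when a constant is added to $w$, so the Poincar\'e inequality yields
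\[
\|w-M_tw\|^2_{H^1(G)}\le C\Big(1+\int_t^1\tau^{1-n}\dd\tau\Big)\|\nabla w\|^2_{L_2(G)} .
\]
Apply this to $w(x)=u(z+sx)$ with $t=d/s$, where $(G,z,s)$ is either $(Y,x^i,\eps)$ or $(B,(\eps i,h),b)$. Then $M_tw$ is $\check u_i$ or $\hat u_i$, respectively, and the right-hand side equals
\[
C\Big(s^{2-n}+\int_d^s\tau^{1-n}\dd\tau\Big)\|\nabla u\|^2_{L_2(z+sG)}\le C\DD\|\nabla u\|^2_{L_2(z+sG)} .
\]
Rescaling the $L_2(\partial Y)$-norm of $w-M_tw$ gives \eqref{e1}, and rescaling its $L_2(B)$-norm gives \eqref{e2}.
\end{proof}

\subsection{Elimination of the rooms}\label{ss:elim}

Suppose that, along a sequence $\eps\to0$,
\begin{equation}\label{eq}
(\A\e-\lambda\e)u\e=f\e,\qquad \lambda\e\to\lambda\in\R,\qquad \|u\e\|_\eps+\|f\e\|_\eps\le C .
\end{equation}
In weak form,
\begin{equation}\label{weak}
\int_{\Omega\e}\nabla u\e\cdot\nabla\bar v\dd x=\lambda\e(u\e,v)_\eps+(f\e,v)_\eps,\qquad v\in H^1(\Omega\e).
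\end{equation}
The choice $v=u\e$ shows that $\|\nabla u\e\|_{L_2(\Omega\e)}\le C$. Pass to a subsequence along which $u\e$ converges to some $u$ weakly in $H^1(\Omega)$, hence strongly in $L_2(\Omega)$ and in $L_2(\Gamma)$. Summing \eqref{e1}--\eqref{e3} over $i$ and using \eqref{ass}, \eqref{qr} and \eqref{geom}, we obtain
\begin{equation}\label{conv}
\check u\e\to u\ \text{ in }L_2(\Gamma),\qquad
\|u\e-\hat u\e\|_\BB\to0,\qquad
\|u\e\|_{L_2(\TT)}\to0 .
\end{equation}

Let $\chi_i\in H^1(\Omega\e)$ equal $1$ in $B_i$, $x_n/h$ in $T_i$, and $0$ elsewhere. Then
\[
\int_{\Omega\e}\nabla u\e\cdot\nabla\chi_i\dd x=\frac1h\int_{T_i}\partial_nu\e\dd x=q\e m\,(\hat u_i\e-\check u_i\e),
\qquad (u\e,\chi_i)_\eps=m\,(\hat u_i\e+e_i\e),
\]
where $me_i\e=\varrho\int_{B_i}(u\e-\hat u_i\e)\dd x+\int_{T_i}u\e\chi_i\dd x$. Thus \eqref{weak} with $v=\chi_i$ is the identity
\begin{equation}\label{key}
\boxed{\ (q\e-\lambda\e)\,\hat u_i\e=q\e\check u_i\e+\lambda\e e_i\e+m^{-1}(f\e,\chi_i)_\eps\ }
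\end{equation}
Since $|T_i|=q\e mh^2$, the Cauchy--Schwarz inequality and \eqref{conv} bound the error:
\begin{equation}\label{err}
\|e\e\|_\BB\le\|u\e-\hat u\e\|_\BB+h\sqrt{q\e}\,\|u\e\|_{L_2(\TT)}=o(1+q\e).
\end{equation}

\begin{lemma}\label{lem:main}
In the situation above, let $\lambda\ne q$, and let $f\e$ be a fixed $f\in L_2(\Omega)$ extended by zero. Then
\begin{gather}
\|u\e\|_\eps^2\to\|u\|^2_{L_2(\Omega)}+r\theta^2\|u\|^2_{L_2(\Gamma)},\label{norm}\\
\tf[u,v]=\int_\Omega f\bar v\dd x\quad\text{for all }v\in H^1(\Omega).\label{limeq}
\end{gather}
\end{lemma}

\begin{proof}
The last term of \eqref{key} vanishes. Whether $q$ is finite or not, $q\e/(q\e-\lambda\e)\to\theta$ and $(1+q\e)/|q\e-\lambda\e|\le C$. Also $\|\check u\e\|_\BB\le C$ by \eqref{step} and \eqref{conv}. Dividing \eqref{key} by $q\e-\lambda\e$ and using \eqref{err}, we get $\|\hat u\e-\theta\check u\e\|_\BB\to0$. Hence
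\begin{equation}\label{slave}
\|u\e-\theta\check u\e\|_\BB\to0 .
\end{equation}
Together with \eqref{step} and \eqref{conv} this gives \eqref{norm}.

Now take $v\in C_c^\infty(\R^n)$ in \eqref{weak}, and let $v\e$ be the step function with values $v(x^i)$. By \eqref{geom}, $v\e\to v$ in $L_2(\Gamma)$ and $\|v-v\e\|_\BB\le C(h+\eps)$. So \eqref{slave}, \eqref{step} and \eqref{conv} give
\[
(u\e,v)_\BB=\theta r\e(\check u\e,v\e)_{L_2(\Gamma)}+o(1)\to r\theta\int_\Gamma u\bar v\dd s .
\]
The integrals $\int_{\TT\cup\BB}\nabla u\e\cdot\nabla\bar v\dd x$ and $\int_\TT u\e\bar v\dd x$ are $O(|\TT\cup\BB|^{1/2})$ and tend to zero. The integrals over $\Omega$ converge by the choice of the subsequence. This proves \eqref{limeq} for smooth $v$, and by density for all $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\subsubsection{Property (A)}
If $\lambda=q$, then $\lambda\in\sigma_0$ by Lemma~\ref{lem:lim}. Otherwise apply Lemma~\ref{lem:main} to normalized eigenfunctions $u\e$, with $f=0$. Then $u\ne0$ by \eqref{norm} and $\tf[u,\cdot]=0$ by \eqref{limeq}, so $\lambda\in\sigma_0$.

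\subsubsection{Property (B)}
Suppose that $\lambda\in\sigma_0$ but $\dist(\lambda,\sigma(\A\e))\ge\delta>0$ along a sequence $\eps\to0$. For any bounded family $f\e$, the functions $u\e=(\A\e-\lambda)^{-1}f\e$ then satisfy \eqref{eq} with $\lambda\e=\lambda$.

If $\lambda\ne q$, take $w$ from Lemma~\ref{lem:lim} and apply Lemma~\ref{lem:main} with $f=w$. We get
\[
\|w\|^2_{L_2(\Omega)}=\tf[u,w]=\overline{\tf[w,u]}=0,
\]
a contradiction.

If $\lambda=q$, pick any $j=j(\eps)\in\I$, and let $f\e$ equal $m^{-1/2}$ in $B_j$ and $0$ elsewhere. Then $\|f\e\|_\eps=1$ and $(f\e,\chi_j)_\eps=\sqrt m$, so \eqref{key} reads
\[
1=(q\e-q)\sqrt m\,\hat u_j\e-q\e\sqrt m\,\check u_j\e-q\sqrt m\,e_j\e .
\]
The first term on the right tends to zero because $\sqrt m\,|\hat u_j\e|\le\|\hat u\e\|_\BB\le C$. The third does so by \eqref{err}. For the second, $m|\check u_j\e|^2=r\e\|\check u\e\|^2_{L_2(\Gamma_j)}\to0$, since $\check u\e$ converges in $L_2(\Gamma)$ and $|\Gamma_j|\to0$. This is again a contradiction.

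\subsubsection{Convergence on intervals}
Fix $\delta>0$. By (A) and the compactness of $l$, the set $\sigma(\A\e)\cap l$ lies in the $\delta$-neighbourhood of $\sigma_0\cap l$ for small $\eps$. By the condition on the endpoints, $\sigma_0\cap l$ has a finite $\delta$-net consisting of points of $\sigma_0\cap l$ that are interior to $l$ or equal to $0$. By (B), and because $0\in\sigma(\A\e)$, each of these points is within $\delta$ of $\sigma(\A\e)\cap l$ for small $\eps$. The Hausdorff distance is then at most $2\delta$. \qed

\subsection{Proof of Lemma \ref{lem:lim}}\label{ss:lim}

If $r=0$, then $\tf$ is the form of $\A-\lambda$. If $r>0$ and $q=\infty$, it is the form of $\A_r-\lambda$. Both $\A$ and $\A_r$ have compact resolvent, and $\sigma(\A_q)=\sigma(\A)\cup\{q\}$. This settles three of the four cases.

Let $q<\infty$ and $r>0$. The pairs $(0,v_2)$ and $(v,v|_\Gamma)$ span the form domain of $\A_{qr}$. Testing with them shows that $(\A_{qr}-\lambda)(u_1,u_2)=(f_1,f_2)$ is equivalent to
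\begin{gather*}
(q-\lambda)u_2=qu_1|_\Gamma+f_2,\\
\int_\Omega\nabla u_1\cdot\nabla\bar v\dd x=\int_\Omega(\lambda u_1+f_1)\bar v\dd x+r\int_\Gamma(\lambda u_2+f_2)\bar v\dd s\quad\text{for all }v\in H^1(\Omega).
\end{gather*}
For $\lambda=q$ the first equation forces $f_2=-qu_1|_\Gamma$. The trace map is compact, so it is not onto $L_2(\Gamma)$. Hence $\A_{qr}-q$ is not onto, and $q\in\sigma_0$.

For $\lambda\ne q$ the first equation determines $u_2$, and the second becomes
\[
\tf[u_1,v]=\int_\Omega f_1\bar v\dd x+r\theta\int_\Gamma f_2\bar v\dd s .
\]
The form $\tf$ is a compact perturbation of the scalar product of $H^1(\Omega)$, so the Fredholm alternative applies. Either $\tf[w,\cdot]=0$ for some $w\ne0$, and then $\lambda$ is an eigenvalue of $\A_{qr}$. Or the equation has a unique solution for every $(f_1,f_2)$, and then $\lambda\notin\sigma_0$. \qed

\end{document}
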